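\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Kl}{\mathsf{Kl}(\mathcal{T})}
\newcommand{\Auto}{\mathsf{Auto}}
\newcommand{\Irr}{\mathsf{Irr}}
\newcommand{\Reach}{\mathtt{Reach}}
\newcommand{\Obs}{\mathtt{Obs}}
\newcommand{\Min}{\mathtt{Min}}
\newcommand{\Epi}{\mathcal{E}}
\newcommand{\Mono}{\mathcal{M}}
\newcommand{\autA}{\mathcal{A}}
\newcommand{\autB}{\mathcal{B}}
\newcommand{\autC}{\mathcal{C}}
\newcommand{\autD}{\mathcal{D}}
\newcommand{\autF}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}

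\title{Transducer Minimization: a Direct Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  This paper gives a short proof of the categorical form of Choffrut's
  theorem, due to Colcombet and Petri\c{s}an: every partial function on
  words is computed by a transducer that divides all the transducers
  computing it. The proof rests on two facts.
  a)~Partial functions on words are themselves the configurations of a
  transducer.
  b)~The states that occur in the image of a set of configurations
  depend only on the states that occur in that set.
  It needs no congruence, normalization procedure, adjunction or
  factorization system. Uniqueness of the minimal transducer and the
  other parts of the categorical picture follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Since the work of Nerode~\cite{Nerode58}, the shortest way to minimize a
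deterministic automaton has been to send each state to the language it
accepts. For subsequential transducers this is not quite enough, since two
states may compute the same function up to a delay in the output.
Choffrut~\cite{Choffrut79,Choffrut03} showed that a canonical minimal
transducer exists nonetheless. Colcombet and
Petri\c{s}an~\cite[Theorem~4.5]{CP20} proved this in categorical form: among
the automata for a given language in the Kleisli category of the monad
$\T X=B^*\times X+1$, there is one that is a quotient of a subautomaton of
every other. They obtain it from an initial automaton, a final automaton and
a factorization system, by way of two liftings of adjunctions and a
comparison with Eilenberg--Moore algebras.

In this paper we prove the same theorem by Nerode's argument, applied to
\emph{configurations}, that is, to pairs made of an output word and a state.
Two things have to be added to that argument.

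The first is that the set of all partial functions from $A^*$ to $B^*$ is a
set of configurations (Lemma~\ref{lem:free}). This fact is known. We use it
to identify the two sets \emph{before} defining any transition. The
transitions are then ordinary residuals, the morphism is the ordinary
behavior map, and longest common prefixes enter no later verification.

The second is an identity on the states that occur in a set of
configurations (Lemma~\ref{lem:supp}). It shows that the reachable states
form a transducer, that the behavior map lands in the minimal transducer,
and that this map is a quotient. It does the work for which the categorical
proofs use an initial object and a factorization system.

Section~\ref{sec:transducers} gives the definitions and the statement, and
Section~\ref{sec:proof} contains the whole proof.
Section~\ref{sec:categorical}, on which the proof does not depend, recovers
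uniqueness, the initial and final transducers and the factorization system.
No outside result is used.

\subsection*{Related work}

Choffrut's construction, recalled in~\cite[Section~2]{DP26}, starts from a
syntactic congruence. One checks that it is right invariant, that the
outputs do not depend on representatives, and that they telescope to the
given function. Morphisms onto the resulting transducer are then built
separately~\cite{Choffrut03}. Here no quotient set is formed, so there is
nothing to prove well defined. Mohri~\cite{Mohri94} first moves outputs
towards the initial state and then minimizes an ordinary automaton.
Hansen~\cite{Hansen10} shows that this normalization is a reflection, and
derives minimization from a final normalized structure. Here a transducer is
mapped to the minimal one in a single step, whether or not it is normalized.

The closest work is~\cite{CP20}. Lemma~\ref{lem:free} is the bijection of its
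Section~4.4, and our transducer $\autF$ is its final automaton, a relative
of Hansen's. The passage from states to configurations is also used there,
as a right adjoint. Colcombet, Petri\c{s}an and Stabile~\cite{CPS21} and
Aristote~\cite{Aristote25} reach the final automaton more directly, through
powers of the object~$1$, and Aristote treats general output monoids.
Bianchini and Puppis~\cite{BP26} give criteria that cover streaming
transducers. These proofs still go through an initial object and the
factorization of morphisms, a method that goes back to
Goguen~\cite{Goguen72}.

Our linear notation imitates the theory of weighted
automata~\cite{Schutzenberger61}. Supports are a standard way to describe
reachability, and reachability in Kleisli categories is studied in general
in~\cite{WMKD19}. Thus the minimal transducer and the individual notions are
not new. The contribution is the proof, which reduces the theorem to
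Lemmas~\ref{lem:free} and~\ref{lem:supp}.

\section{Transducers and Linear Maps}
\label{sec:transducers}

This section restates the definitions of~\cite{CP20} in terms of
configurations. We fix an input alphabet $A$ and an output alphabet $B$.
Neither the alphabets nor the sets of states need be finite.

\subsection{Transducers as linear maps}

For a set $X$, let $\T X=B^*\times X+\{\bot\}$. We write $vx$ for the pair
$(v,x)$ and $x$ for $(\varepsilon,x)$. Words act on $\T X$ by
$v(wx)=(vw)x$ and $v\bot=\bot$. We identify $\T1$ with $B^*+\{\bot\}$.

A map $f\colon\T X\to\T Y$ is \emph{linear} if $f(\bot)=\bot$ and
$f(vc)=vf(c)$ for all $v\in B^*$ and $c\in\T X$. Every map $X\to\T Y$ has a
unique linear extension. In this way the arrows of the Kleisli category
$\Kl$ are the linear maps, and they compose as functions.

\begin{defi}
  A \emph{transducer} $\autA$ consists of a set $Q$ of \emph{states}, an
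  element $i\in\T Q$, linear maps $\delta_a\colon\T Q\to\T Q$ for $a\in A$,
  and a linear map $t\colon\T Q\to\T1$. The elements of $\T Q$ are its
  \emph{configurations}. We write $c\cdot a$ for $\delta_a(c)$, and extend
  this to a right action of $A^*$. The transducer \emph{computes} the
  function $L\colon A^*\to\T1$ given by $L(w)=t(i\cdot w)$.

  A \emph{morphism} $h\colon\autA\to\autA'$ is a linear map
  $\T Q\to\T Q'$ such that
  \[
    h(i)=i',\qquad h(c\cdot a)=h(c)\cdot a,\qquad t'(h(c))=t(c)
  \]
  for all $c$ and $a$. The transducers computing $L$ form a category
  $\Auto(L)$.
\end{defi}

An equation $q\cdot a=vq'$ describes a transition from $q$ to $q'$ that reads
$a$ and writes $v$, and $\bot$ stands for ``undefined''. So for finite $Q$ we
have the usual subsequential transducers. In~\cite{CP20}, a
$(\Kl,1,1)$-automaton is a functor from the free category on the graph
\[
  \begin{tikzcd}
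    \mathsf{in}\ar[r] &
    \mathsf{states}\ar[loop,out=60,in=120,looseness=5,"a"']\ar[r] &
    \mathsf{out}
  \end{tikzcd}
\]
to $\Kl$ that sends both ends to $1$. Such a functor amounts to the data
$(Q,i,(\delta_a)_{a\in A},t)$, and the naturality conditions are the three
equations above. A $(\Kl,1,1)$-language is an arbitrary function
$A^*\to\T1$.

\subsection{Minimal transducers}

The \emph{support} of a set $C\subseteq\T X$ is
\[
  \supp C=\{x\in X\mid vx\in C\text{ for some }v\in B^*\}.
\]
It is the least $R\subseteq X$ such that $C\subseteq\T R$. The two classes of
morphisms below are those of~\cite[Section~4.5]{CP20}.

\begin{defi}
  A morphism $h\colon\autA\to\autA'$ belongs to $\Epi$ if
  $\supp h(Q)=Q'$. It belongs to $\Mono$ if it restricts to an injection
  $Q\to Q'$. A transducer $\autB$ \emph{divides} $\autA$ if there are a
  transducer $\autC$, a morphism $\autC\to\autA$ in $\Mono$ and a morphism
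  $\autC\to\autB$ in $\Epi$. An object of $\Auto(L)$ is \emph{minimal} if it
  divides every object of $\Auto(L)$.
\end{defi}

If $R\subseteq Q$ satisfies $i\in\T R$ and $\delta_a(R)\subseteq\T R$ for all
$a$, then restricting $\autA$ to $\T R$ gives a \emph{subtransducer}, which
computes the same function. Up to a renaming of states, the morphisms in
$\Mono$ are the inclusions of subtransducers.

\begin{thm}[{\cite[Theorem~4.5]{CP20}}, after~\cite{Choffrut79,Choffrut03}]
  \label{thm:main}
  For each $L\colon A^*\to\T1$, the category $\Auto(L)$ has a minimal
  object.
\end{thm}

\section{Minimization}
\label{sec:proof}

We treat partial functions first and reachable states second, and then
combine the two.

\subsection{Partial functions as configurations}

Let $P=(\T1)^{A^*}$ be the set of partial functions from $A^*$ to $B^*$, and
write $\bot$ for the nowhere defined one. Words of $B^*$ act on $P$
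pointwise: $(vK)(w)=vK(w)$. Call $K\ne\bot$ \emph{irreducible} if
$\varepsilon$ is the only common prefix of its defined values, and let
$\Irr$ be the set of irreducible functions.

\begin{lem}
  \label{lem:free}
  Each $K\neq\bot$ in $P$ can be written in exactly one way as $vK'$ with
  $v\in B^*$ and $K'\in\Irr$.
\end{lem}

\begin{proof}
  We can write $K=vK'$ with $K'\in P$ exactly when $v$ is a common prefix of
  the defined values of $K$, and then $v$ determines $K'$. These words $v$
  are prefixes of any one defined value, so they form a finite nonempty
  chain. The function $K'$ is irreducible exactly when $v$ has no proper
  extension in this chain, that is, when $v$ is its last element.
\end{proof}

So $(v,K)\mapsto vK$ and $\bot\mapsto\bot$ define a bijection from $\T\Irr$
to $P$, which respects the action of $B^*$. From now on we identify
\[
  \T\Irr=P.
\]

\subsection{Reachable states}

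\begin{lem}
  \label{lem:supp}
  If $f\colon\T X\to\T Y$ is linear and $C\subseteq\T X$, then
  \[
    \supp f(\supp C)=\supp f(C).
  \]
\end{lem}

\begin{proof}
  The elements $f(vx)=vf(x)$ and $f(x)$ have the same support, and
  $f(\bot)=\bot$ has empty support.
\end{proof}

For a transducer $\autA$, let $C=\{i\cdot u\mid u\in A^*\}$, and call
$R=\supp C$ its set of \emph{reachable} states. Then $i\in\T R$, and
Lemma~\ref{lem:supp} gives
$\supp\delta_a(R)=\supp\delta_a(C)\subseteq R$. Hence $R$ is the set of states
of a subtransducer $\Reach(\autA)$.

A morphism $h\colon\autA\to\autA'$ satisfies $h(i\cdot u)=i'\cdot u$, so
$h(C)=C'$. By Lemma~\ref{lem:supp} again,
$\supp h(R)=\supp h(C)=R'$. This equality says both that $h$ maps $\T R$ into
$\T R'$ and that the restriction is in $\Epi$. We have shown:

\begin{cor}
  \label{cor:reach}
  Every morphism $\autA\to\autA'$ restricts to a morphism
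  $\Reach(\autA)\to\Reach(\autA')$ in $\Epi$.\qed
\end{cor}

\subsection{The minimal transducer}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\autF$ be the transducer with states $\Irr$, hence configurations
  $P$, given by
  \[
    i_\autF=L,\qquad (K\cdot a)(w)=K(aw),\qquad t_\autF(K)=K(\varepsilon).
  \]
  These maps are linear because $B^*$ acts pointwise, and $\autF$ computes
  $L$ because $(L\cdot w)(\varepsilon)=L(w)$. Put $\Min(L)=\Reach(\autF)$.

  Let $\autA$ be any transducer computing $L$. Define its \emph{behavior
  map} $\beta_\autA\colon\T Q\to P$ by $\beta_\autA(c)(w)=t(c\cdot w)$. It is
  linear, since $t$ and the $\delta_a$ are, and by its definition
  \[
    \beta_\autA(i)=L,\qquad
    \beta_\autA(c\cdot a)=\beta_\autA(c)\cdot a,\qquad
    \beta_\autA(c)(\varepsilon)=t(c).
  \]
  So $\beta_\autA$ is a morphism $\autA\to\autF$. By
  Corollary~\ref{cor:reach}, it restricts to the lower arrow of the diagram
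  \[
    \begin{tikzcd}[column sep=large]
      \autA\ar[r,"\beta_\autA"] & \autF\\
      \Reach(\autA)\ar[u,tail,"\Mono"]\ar[r,two heads,"\Epi"'] &
      \Min(L)\ar[u,tail,"\Mono"']
    \end{tikzcd}
  \]
  and $\Min(L)$ divides $\autA$.
\end{proof}

\begin{exa}
  Let $A=\{a\}$, $B=\{b\}$ and $L(a^n)=b^{n+1}$. This function is computed
  by the transducer $\autA$ with two states $p,q$ and
  \[
    i=p,\qquad p\cdot a=q,\qquad q\cdot a=bq,\qquad t(p)=b,\qquad t(q)=bb.
  \]
  The function $K(a^n)=b^n$ is irreducible, $L=bK$ and $K\cdot a=bK$. Hence
  $K$ is the only state of $\Min(L)$. The behavior map sends $p$ to $bK$ and
  $q$ to $bbK$, so it merges the states and removes their delays at once. No
  configuration of $\autA$ has behavior $K$. This is why the proof uses
  supports where Nerode's uses images.
\end{exa}

\section{The Categorical Picture}
\label{sec:categorical}

The proof in~\cite{CP20} yields further facts about $\Auto(L)$ along the way.
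We check here that the shorter proof loses none of those concerning
minimization.

\subsection{Universal properties}

Every morphism $h\colon\autA\to\autB$ commutes with the action of $A^*$ and
with termination, so
\begin{equation}
  \label{eq:behavior}
  \beta_\autB\circ h=\beta_\autA.
\end{equation}
Since $\beta_\autF$ is the identity of $P$, the only morphism
$\autA\to\autF$ is $\beta_\autA$. Thus $\autF$ is final in $\Auto(L)$. The
transducer with states $[u]$ for $u\in A^*$, and with $i=[\varepsilon]$,
$[u]\cdot a=[ua]$ and $t([u])=L(u)$, is initial: its only morphism to $\autA$
is given by $[u]\mapsto i\cdot u$.

\begin{cor}
  \label{cor:unique}
  No transducer computing $L$ has fewer states than $\Min(L)$, and every
  minimal object of $\Auto(L)$ is isomorphic to $\Min(L)$.
\end{cor}

\begin{proof}
  A morphism in $\Epi$ induces a partial surjection on states, and one in
  $\Mono$ induces an injection. This gives the first claim.

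  Let $\autB$ be minimal, so that it divides $\Min(L)$. A subtransducer
  contains all reachable states, so $\Min(L)$ has no proper subtransducer.
  Hence there is $e\colon\Min(L)\to\autB$ in $\Epi$.
  By~\eqref{eq:behavior}, $\beta_\autB(e(K))=K$ for each state $K$ of
  $\Min(L)$. So $e(K)\ne\bot$, and if $e(K)=vq$ then $K=v\beta_\autB(q)$,
  which forces $v=\varepsilon$. Thus $e$ maps states to states. It does so
  injectively because $\beta_\autB(e(K))=K$, and surjectively because
  $e\in\Epi$. It is therefore an isomorphism.
\end{proof}

In particular, $L$ is subsequential if and only if $\Min(L)$ has finitely
many states.

\subsection{The factorization system}

\begin{lem}
  The pair $(\Epi,\Mono)$ is a factorization system on $\Auto(L)$.
\end{lem}

\begin{proof}
  If $h$ has an inverse $g$ and $q$ is a state, then $h(q)=vq'$ for some $v$
  and $q'$, and $q=vg(q')$ forces $v=\varepsilon$. So isomorphisms restrict
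  to bijections on states, and lie in both classes. The class $\Mono$ is
  clearly closed under composition, and so is $\Epi$ by
  Lemma~\ref{lem:supp}.

  Given $h\colon\autA\to\autA'$, let $Y=\supp h(Q)$. Then
  $h(\T Q)\subseteq\T Y$. Hence $i'\in\T Y$ and, by Lemma~\ref{lem:supp},
  \[
    \supp\delta'_a(Y)=\supp\delta'_a(h(Q))=\supp h(\delta_a(Q))\subseteq Y.
  \]
  So $Y$ carries a subtransducer of $\autA'$, the \emph{image} of $h$,
  through which $h$ factors as a morphism in $\Epi$ followed by one in
  $\Mono$.

  Finally, let $g\circ e=m\circ f$, where $e\colon\autA\to\autB$ is in $\Epi$
  and $m\colon\autC\to\autD$ is the inclusion of a subtransducer. By
  Lemma~\ref{lem:supp},
  \[
    \supp g(Q_\autB)=\supp g(e(Q_\autA))=\supp m(f(Q_\autA))\subseteq Q_\autC.
  \]
  So $g=m\circ d$ for a morphism $d\colon\autB\to\autC$. As $m$ is injective,
  $d$ is unique and $d\circ e=f$.
\end{proof}

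The image of the morphism from the initial transducer to $\autA$ is
$\Reach(\autA)$. So $\Min(L)$ is the image of the morphism from the initial
to the final transducer, which is how it is defined in~\cite{CP20}. Write
$\Obs(\autA)$ for the image of $\beta_\autA$. Then
\[
  \Obs(\Reach(\autA))=\Min(L)=\Reach(\Obs(\autA)).
\]
The first equality is Corollary~\ref{cor:reach}. The second holds because
$\Obs(\autA)$, being a subtransducer of $\autF$, has the same reachable
states as $\autF$.

\begin{rem}
  Lemma~\ref{lem:free} says that $\Irr$ is the $A^*$-th power of $1$ in $\Kl$;
  see~\cite{CPS21,Aristote25} for such powers. Its proof applies to any
  product $\prod_j\T X_j$, reading ``output words of the defined components''
  for ``defined values''. Hence $\Kl$ has all small products. This corrects a
  side comment in~\cite[Section~4.1]{CP20}, on which no proof there depends.
\end{rem}

\section{Conclusion}
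\label{sec:conclusion}

We have derived the existence of minimal transducers from the behavior map,
one fact about prefixes and one identity on supports. Prefixes cannot be
avoided altogether: by Corollary~\ref{cor:unique}, the initial output of any
minimal transducer for $L\ne\bot$ is the longest common prefix of the defined
values of $L$.

Lemma~\ref{lem:free} is the only place in Section~\ref{sec:proof} where the
freeness of $B^*$ is used. The proof of Theorem~\ref{thm:main} therefore
applies to any output monoid $M$ for which $(M+1)^{A^*}$ is isomorphic to
$M\times X+1$ for some set $X$, compatibly with the action of $M$ and with
$\bot$. Conditions of this kind are analyzed in~\cite{Aristote25}. Like the
theorem of~\cite{CP20}, our argument concerns existence; for algorithms we
refer to~\cite{Mohri94,Choffrut03}.

\end{document}
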